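# Discovering Overloads in Sporadic Task Systems

Claude

*Autonomous unpublished manuscript*

**Abstract** A sporadic task system describes recurring jobs whose release times are unknown, apart from a minimum separation. The system is feasible if $m$ processors can meet every deadline, however the jobs are released. Deciding feasibility is coNP-hard, and the known polynomial-time tests for multiprocessors need processors that are faster by a constant factor.

We give a polynomial-time approximation scheme. For any fixed $\epsilon>0$, it reports either that the system is infeasible or that it is feasible at speed $1+\epsilon$. The number of processors is part of the input, and deadlines and periods are arbitrary. We also show that, with no extra speed, the number of processors needed can be approximated within a constant factor. This answers a question of Im, Moseley, Pruhs and Stein. Both algorithms have a parallel in the borders that Tatti introduced for finding bands in graphs: a chain replaces an exponential family of candidates, and a dynamic program searches the chain.

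**Keywords** real-time scheduling · feasibility · approximation scheme · borders

## 1 Introduction

Figure 1 shows three recurring tasks that share two processors. Tasks 1 and 2 each release a job at most once in 2 time units, and the job needs 1 unit of work within 1 unit of time. Task 3 releases a job at most once in 4 time units, and the job needs 2 units of work within 3 units of time. The releases in the figure bring 6 units of work. Since a task cannot use two processors at once, only $2+1+2=5$ units of processor time are usable, and some deadline is missed.

```
time     0     1     2     3
task 1   [=====)     [=====)
task 2   [=====)     [=====)
task 3   [=================)
```
*Fig. 1: An overload that occupies the two intervals $[0,1)$ and $[2,3)$.*

No single interval explains the miss. Whatever the releases, the work that must be done inside an interval of length $x$ is at most $2x$ (see Section 6). In a larger system an overload may be spread over very many intervals, on many time scales.

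Our aim is to discover such overloads in polynomial time. The standard test, due to Bonifaci, Marchetti-Spaccamela and Stiller (2012), examines single intervals. It reports either that the system is infeasible or that it is feasible at speed $2-1/m+\epsilon$. By the example, single intervals can never give a factor below $6/5$. We obtain $1+\epsilon$.

One may also add processors instead of speed. Im et al. (2017) asked for an efficient feasibility test in this setting. We give one that loses only a constant factor.

Our approach resembles the work of Tatti (2019) on splitting a matrix into $K$ bands of decreasing density. A matrix has exponentially many candidate boundaries. Tatti compares two candidates with their union and intersection, and shows that the useful ones, the *borders*, form a chain along which density decreases. A solution is then just $K$ positions on the chain, which a dynamic program can find.

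Both parts of this argument have analogues here. For the first result, we show that the highest density of an overload decreases along the chain of time scales. A stretch of time can thus be described by $K$ bands, even though every task sees it differently. For the second result, unions and intersections turn any overload of a rounded system into one drawn from a chain of task sets.

Section 2 states the problems and moves them to a grid. Section 3 introduces our borders, and Section 4 uses them to discover overloads. Section 5 treats the number of processors. Earlier work is discussed in Section 6, and Section 7 concludes. The longer proofs are in the appendices.

## 2 Preliminaries and Problem Statement

### 2.1 Feasibility as a Density Problem

A *task system* has $n$ tasks. Task $i$ is given by three positive integers, written in binary: its work $C_i$, deadline $D_i$ and period $T_i$. We write $U_i=C_i/T_i$. A job of task $i$ released at a real time $r$ has the *window* $[r,r+D_i)$. A *pattern* is a finite set of jobs in which the releases of each task $i$ are at least $T_i$ apart.

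A schedule may preempt and migrate jobs, but a task occupies at most one processor at a time. The system is *feasible* on $m$ processors of speed $s$ if every pattern has a schedule in which each job receives its work inside its window.

For a pattern $G$, let $w(G)$ be its total work. Let $n_G(x)$ be the number of tasks that have a window containing $x$. Define
$$\operatorname{cap}(G)=\int\min(m,n_G(x))\,dx,\qquad s^*=\sup_{G\ne\emptyset}\frac{w(G)}{\operatorname{cap}(G)}.$$
The following criterion is essentially due to Horn (1974).

**Proposition 1** *The system is feasible on $m$ processors of speed $s$ if and only if $s\ge s^*$.*

*Proof* Necessity is immediate. For sufficiency, fix $G$ and cut time at the endpoints of its windows. Build a network as follows. The source feeds each job with capacity equal to its work. A job of task $i$ feeds the node $(i,E)$, without limit, for each piece $E$ of its window. This node feeds $E$ with capacity $s|E|$, and $E$ feeds the sink with capacity $sm|E|$.

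A cut that has the jobs $G'$ on its source side costs at least $w(G\setminus G')+s\operatorname{cap}(G')\ge w(G)$. Hence some flow carries all the work. The wrap-around rule of McNaughton (1959) turns it into a schedule on each piece. ∎

Requiring integer release times does not change $s^*$. Indeed, replacing each $r$ by $\lfloor r+z\rfloor$, with a common uniform $z\in[0,1)$, gives a pattern with the same work and the same expected capacity.

We can now state the two problems and our results.

**Problem 1 (overload discovery)** Given a system, $m$, and a rational $\epsilon\in(0,1]$, report correctly either $s^*>1$ or $s^*\le1+\epsilon$.

**Proposition 2** *Problem 1 can be solved deterministically in polynomial time for every fixed $\epsilon$. The running time is $L^{\operatorname{poly}(1/\epsilon)}$ times a fixed polynomial in the input length, where $L=O(\log(2\max_i(D_i+T_i)/\epsilon))$.*

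Scaling the $C_i$ scales $s^*$. A binary search between $\max_iC_i/D_i$ and $\sum_iC_i/\min(D_i,T_i)$ therefore approximates $s^*$ itself.

**Problem 2 (processor count)** Given a system with $C_i\le\min(D_i,T_i)$ for all $i$, approximate $m^*$, the least number of unit-speed processors on which it is feasible.

If the condition on $C_i$ fails, then no number of processors suffices.

**Proposition 3** *An integer $\hat m$ with $m^*\le\hat m\le138\,m^*$ can be computed deterministically in polynomial time.*

Sets of times will be finite unions of intervals, and $|S|$ denotes length. We will repeatedly use the following *covering fact*. A finite family of intervals has a subfamily with the same union that covers no point more than twice. Any minimal subcover will do.

### 2.2 Overload Discovery on a Grid

Let $\beta$ be the largest power of two with $\beta\le\epsilon/8$, and let $K=2/\beta^2$. Multiply all task parameters by $K$, which does not change $s^*$. For $x\ge K$, let $u(x)$ be the largest power of two with $Ku(x)\le x$.

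A *cell* of level $k\ge0$ is an interval $[j2^k,(j+1)2^k)$ with $j$ an integer. Set $a_i=u(D_i)$ and $\nu_i=\lceil D_i/a_i\rceil$, so that $K\le\nu_i\le2K$. Task $i$ is *sparse* if $T_i\ge K^3a_i$, and *dense* otherwise. Each task has its own names for cells of four lengths.

| name | length |
|---|---|
| tick | $a_i$ |
| block | $K^2a_i$ |
| slot | $e_i=u(T_i)$ if sparse, $e_i=a_i$ if dense |
| frame | $K^4e_i$ |

A slot of a sparse task is a union of blocks. For every task,
$$\max(D_i,T_i)\le K^3e_i.\tag{1}$$

An *arrangement* of task $i$ in one of its frames is a possibly empty set of disjoint intervals inside the frame, called *spans*. Each span carries a number of jobs. The rules are as follows.

* **Dense task.** A span $J$ is any union of consecutive ticks. It carries $q\ge1$ jobs, where $(q-1)T_i+D_i\le|J|$. The next span, or the end of the frame if there is none, is at least $qT_i$ after the left end of $J$.
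* **Sparse task.** A span consists of $\nu_i$ consecutive ticks inside one block, and carries one job. A slot holds at most one span. The next used slot, or the end of the frame if there is none, is at least $T_i$ after the right end of a used slot.

Let $R=2^L$ be the largest frame length. A *layout* $P$ chooses an arrangement for every task in each of its frames in $[0,R)$. Let $w(P)$ be the work of its jobs, let $n_P(x)$ count the spans containing $x$, and let $\operatorname{cap}(P)=\int\min(m,n_P)$.

Release the jobs of each span $T_i$ apart, starting at its left end. This gives a pattern whose windows lie inside the spans. Hence $w(P)\le s^*\operatorname{cap}(P)$. The next proposition says that layouts lose little.

**Proposition 4** *For every non-empty pattern $G$ there is a non-empty layout $P$ with*
$$\frac{w(P)}{\operatorname{cap}(P)}\ge\Big(1-\frac8K\Big)\frac{w(G)}{\operatorname{cap}(G)}.$$

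The proof is in Appendix A.

A layout may have exponentially many spans. We will not search for it directly, but for the set of times at which the processors are saturated. Pointwise minimization gives
$$\operatorname{cap}(P)=\min_S\Big(m|S|+\sum_{J\in P}|J\setminus S|\Big),\tag{2}$$
and the minimum is attained at $S=\{x: n_P(x)>m\}$, which is a union of unit cells. Once $S$ is fixed, the tasks can choose their spans independently.

## 3 Borders

Fix a union $S$ of unit cells in $[0,R)$, and write $\operatorname{dens}(J)=|S\cap J|/|J|$. A sparse task prefers the densest span in each slot that it uses, and different tasks may prefer different places. Recording every preference separately would seem to need exponentially many descriptions of a cell. We will see that polynomially many suffice.

We first round the densities. For a unit cell $Q$, let $\rho(Q)=\operatorname{dens}(Q)$. For a longer cell, let $\rho(Q)$ be the mean of $\rho$ over its two halves, rounded up to a multiple of $1/(KL)$. There are at most $L$ rounding steps, so
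$$\operatorname{dens}(Q)\le\rho(Q)\le\min\big(1,\operatorname{dens}(Q)+1/K\big).\tag{3}$$
Moreover, $\rho(Q)$ is at most the larger of the values of its halves. For a span $J$ of task $i$, let $\rho_i(J)$ be the mean of $\rho$ over its ticks.

Let $i$ be sparse, and let $Q$ be a cell at least as long as a block of $i$. Take the maximum of $\rho(B)$ over the blocks $B\subseteq Q$ and of $\rho_i(J)$ over all possible spans $J\subseteq Q$. Round it up to a multiple of $1/K$, and call the result $g_i(Q)$. The vector of these values is the *profile* of $Q$.

**Proposition 5** *Every possible span $J\subseteq Q$ of task $i$ has $\operatorname{dens}(J)\le g_i(Q)$, and some such span has $\operatorname{dens}(J)\ge g_i(Q)-4/K$.*

*Proof* The first claim follows from (3). For the second, the span or block attaining the maximum has density at least $g_i(Q)-2/K$. If it is a span, we are done. If it is a block, fill it from the left with disjoint spans. Fewer than $2K$ of its $K^2$ ticks remain uncovered, so one of these spans has density at least $g_i(Q)-4/K$. ∎

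For each level $k$ up to that of $Q$, let $\mu_k$ be the largest value of $\rho$ on a level-$k$ cell inside $Q$, rounded up to a multiple of $1/K$. Since a cell never has a higher value than both of its halves,
$$\mu_0\ge\mu_1\ge\mu_2\ge\cdots.$$
We call $k$ a *border* of $Q$ if $\mu_k>\mu_{k+1}$. There are at most $K$ borders. They split the levels into bands of constant $\mu$, and they nearly determine the profile.

**Proposition 6** *Let $h=2\log_2K$. As $S$ varies, the cells of a given level have at most*
$$(L+2)^K(K+1)^{hK(K+1)}$$
*different profiles.*

*Proof* The sequence $\mu$ is determined by the number of levels with $\mu_k\ge j/K$, for $j=1,\dots,K$. This leaves at most $(L+2)^K$ sequences.

Consider a sparse task with $a_i=2^k$ for which $g_i(Q)$ is defined. Its blocks have level $k+h$ and take part in the maximum. No block or span has a higher value than all of its ticks. Hence
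$$\mu_{k+h}\le g_i(Q)\le\mu_k.$$
If none of $k,\dots,k+h-1$ is a border, then $g_i(Q)=\mu_k$. At most $hK$ values of $k$ remain.

Finally, $g_i(Q)$ depends on the task only through $(k,\nu_i)$, and $\nu_i$ takes at most $K+1$ values. So at most $hK(K+1)$ further numbers determine the profile, and each has $K+1$ possible values. ∎

## 4 Discovering Overloads

### 4.1 Scoring a Set

Let $\sigma=1/(1-2\beta)$. A span $J$ of task $i$ that carries $q$ jobs has the *gain*
$$qC_i-\sigma(1-\gamma_J)|J|.$$
Here $\gamma_J=\rho_i(J)$ if the task is dense, and $\gamma_J=g_i(Q)$ if the task is sparse and $Q$ is the slot containing $J$. Note that the gain of a sparse span depends only on its slot.

Let $v_i(F)$ be the largest total gain of an arrangement of task $i$ in the frame $F$. The *score* of $S$ is
$$\Psi(S)=\sum_i\sum_{F}v_i(F)-\sigma m|S|,$$
where $F$ runs over the frames of task $i$ in $[0,R)$.

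**Proposition 7** *If some $S$ has $\Psi(S)>0$, then $s^*>1$. Otherwise $s^*\le1+\epsilon$.*

*Proof* Assume that $\Psi(S)>0$, and take optimal arrangements in all frames. In each slot used by a sparse task, choose the span given by Proposition 5. We obtain a layout $P$ in which every span has $\gamma_J\le\operatorname{dens}(J)+4/K$ and $\gamma_J\le 1$. Since $4/K=2\beta^2$,
$$w(P)>\sigma\Big(m|S|+\sum_{J\in P}\big(|J\setminus S|-2\beta^2|J|\big)_+\Big).\tag{4}$$

Call a span *full* if $|J\setminus S|\le\beta|J|$, and let $S'$ be the union of $S$ and all full spans. A full span has $|J\setminus S|\le\frac{\beta}{1-\beta}|J\cap S|$. The covering fact gives $|S'\setminus S|\le\frac{2\beta}{1-\beta}|S|$, and so $|S|\ge(1-2\beta)|S'|$.

The term of a span in (4) is at least $(1-2\beta)|J\setminus S'|$. For a full span this is because $J\subseteq S'$. For any other span it is because $2\beta^2|J|<2\beta|J\setminus S|$. By (2),
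$$w(P)>\sigma(1-2\beta)\Big(m|S'|+\sum_{J\in P}|J\setminus S'|\Big)\ge\operatorname{cap}(P).$$
Thus $s^*>1$.

Assume now that no set has a positive score. Let $P$ be any layout, and let $S$ attain the minimum in (2). By (3) and Proposition 5, every span has $\gamma_J\ge\operatorname{dens}(J)$. Hence $w(P)-\sigma\operatorname{cap}(P)\le\Psi(S)\le0$. Proposition 4 now gives
$$s^*\le\frac{1}{(1-2\beta)(1-4\beta^2)}\le\frac1{1-3\beta}\le1+\epsilon.\qquad∎$$

### 4.2 Maximizing the Score

The *summary* of a cell $Q$ consists of its profile and the list of values of $\rho$ on its subcells of length $\max(1,|Q|/K^2)$. The summary of $Q$ can be computed from the summaries of its two halves:

* The lists are concatenated, and adjacent entries are merged by the rule for $\rho$ when $|Q|>K^2$.
* If $Q$ is a block of a sparse task $i$, then the list describes its ticks, and so determines $g_i(Q)$.
* If $Q$ is longer than a block of $i$, then $g_i(Q)$ is the larger of the values of its halves.

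The *state* of $Q$ is the list of summaries of its subcells of length $\max(1,|Q|/K^4)$. By the above, the states of the halves determine the state of $Q$.

If $F$ is a frame of task $i$, then its state lists the summaries of its $K^4$ slots, and so determines $v_i(F)$. To compute this value for a sparse task, we enumerate the sets of used slots. For a dense task, we enumerate the families of spans and give each span the largest admissible $q$. In both cases there are $2^{O(K^4)}$ candidates.

Define the score of $S$ inside a cell $Q$ by counting only $S\cap Q$ and the frames contained in $Q$. Translating $Q$ to another cell of the same level changes neither scores nor states. So it is enough to keep one table for each level.

**Algorithm 1** Overload discovery

1. The table of level 0 has two entries: the empty unit cell with score $0$, and the full one with score $-\sigma m$.
2. For $k=1,\dots,L$, consider every ordered pair of entries of level $k-1$ as the halves of a cell $Q$.
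   * Compute the state of $Q$.
   * Add the two scores and the values $v_i(Q)$ of all tasks whose frame length is $2^k$.
   * For each resulting state, keep the highest score.
3. Report $s^*>1$ if some entry of level $L$ is positive. Otherwise report $s^*\le1+\epsilon$.

*Proof (of Proposition 2)* By induction, the table of level $k$ contains exactly the states attained by subsets of a level-$k$ cell, each with its highest score. Proposition 7 shows that the answer is correct.

A list of $\rho$-values has at most $(KL+1)^{K^2}$ possibilities. Together with Proposition 6, this bounds the number of summaries on a level by $L^{\operatorname{poly}(K)}$. A state consists of at most $K^4$ summaries, so the tables obey a bound of the same form. All scores have polynomial length and a common denominator, namely $KL$ times that of $\sigma$. Since $K=O(\epsilon^{-2})$, the running time follows. ∎

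## 5 Discovering the Number of Processors

From now on the speed is 1, the parameters are the original ones, and $C_i\le\min(D_i,T_i)$. The approach of Section 4 is no longer enough, since a job with very little spare time is sensitive to densities far below $1/K$. We will instead round the system so that it can be solved exactly.

Split the tasks into three groups, each with its own processors:

1. tasks with $T_i<2D_i$;
2. tasks with $T_i\ge2D_i$ and $C_i\le D_i/2$;
3. tasks with $T_i\ge2D_i$ and $C_i>D_i/2$.

An empty group gets no processors. The first two groups yield to standard load arguments. Let
$$m_1=\Big\lceil2\sum_{i\in\text{group 1}}U_i\Big\rceil,\qquad m_2=\lceil4\Lambda\rceil,\qquad \Lambda=\max_{x>0}\sum_{i\in\text{group 2},\ D_i\le x}\Big(\frac{C_i}x+U_i\Big).$$
The maximum is attained at a deadline, so it is easy to compute.

**Proposition 8** *Groups 1 and 2 are feasible on $m_1$ and $m_2$ processors, respectively. Moreover, $m_1\le2m^*$ and $m_2\le8m^*$.*

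The proof is in Appendix B. We now consider group 3 only.

### 5.1 Uncrossing

Let $\ell_i=D_i-C_i<D_i/2$ be the *laxity* of task $i$. Consider a finite family of intervals $I$, each with a laxity $\ell_I$. We say that the family *fits* on $m$ if
$$\sum_I\big(|S\cap I|-\ell_I\big)_+\le m|S|\quad\text{for every }S.\tag{5}$$
For a subfamily $G$, let $n_G(x)$ count its members containing $x$, and define
$$\Delta(G)=\int(n_G-m)_+-\sum_{I\in G}\ell_I.$$
Maximizing $\sum_{I\in G}(|S\cap I|-\ell_I)-m|S|$ over $S$ and $G$ in either order shows that (5) holds if and only if $\Delta(G)\le0$ for every subfamily $G$.

The windows of a single task in group 3 are disjoint. Hence a pattern has $\Delta(G)=w(G)-\operatorname{cap}(G)$. By Proposition 1, the group is feasible on $m$ processors exactly when all its patterns fit on $m$.

Round $D_i$ up to a power of two $d_i$, and round $T_i$ down to a power of two $p_i$. Then $d_i\le p_i$. In a *dyadic family*, the members of task $i$ are cells of length $d_i$ with laxity $\ell_i/2$, and there is at most one of them in each cell of length $p_i$.

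Let $2^H=\max_ip_i$. The *synchronous family* $Y$ is the dyadic family in $[0,2^H)$ in which each task $i$ starts a member at every multiple of $p_i$. The next proposition shows that it is the worst one.

**Proposition 9** *If $Y$ fits on $m$, then every dyadic family fits on $m$.*

*Proof* Subfamilies of dyadic families are dyadic, and $\Delta$ is additive over the cells of level $H$. So it suffices to turn a dyadic family $G$ in $[0,2^H)$ into a subfamily of $Y$ without decreasing $\Delta$.

We maintain the following invariant for $k=0,\dots,H$: every member with $d_i\le2^k$ starts at a multiple of $\min(2^k,p_i)$. This is trivial for $k=0$, and for $k=H$ it says that $G\subseteq Y$.

Assume the invariant for $k$, and let $Q$ be a cell of level $k+1$. Record each member contained in a half of $Q$ by its task and its offset within that half. Let $G_0$ and $G_1$ be the records of the left and right halves. Replace them with $G_0\cup G_1$ on the left and $G_0\cap G_1$ on the right.

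If $p_i\le2^k$, then all offsets of task $i$ are multiples of $p_i$, so its members remain admissible and aligned. If $p_i>2^k\ge d_i$, then task $i$ has at most one member in $Q$. This member has offset 0, and it ends up at the left end of $Q$. Members of length $2^{k+1}$ are already aligned. Treating every $Q$ in this way gives the invariant for $k+1$.

Each task keeps its number of members, so the total laxity is unchanged. Members that contain $Q$ add the same count to all its points. At each offset, the counts in the two halves keep their sum, and the new left count is at least both old counts. Since $(\cdot-m)_+$ is convex, $\Delta$ does not decrease. ∎

Let $M$ be the least integer on which $Y$ fits.

**Proposition 10** *Group 3 is feasible on $2M$ processors, and $M\le64\,m^*$.*

The proof is in Appendix C.

### 5.2 Searching the Chain

The family $Y$ may be exponentially large. However, the tasks that start a member at a time $x$ form one of the sets
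$$A_j=\{i: p_i\le2^j\},\qquad A_0\subseteq A_1\subseteq\cdots\subseteq A_H.$$
Here $j$ is the largest index up to $H$ such that $2^j$ divides $x$. We call $j$ the *type* of a cell starting at $x$. The left half of a level-$k$ cell inherits its type, and the right half has type $k-1$.

Let $V(k,j,c)$ be the largest contribution to $\Delta$ from a cell of level $k$ and type $j$, given that $c$ longer members covering it have been selected. Then
$$V(k,j,c)=\max_X\Big(V(k-1,j,c+|X|)+V(k-1,k-1,c+|X|)-\sum_{i\in X}\frac{\ell_i}2\Big),$$
where $X\subseteq\{i\in A_j: d_i=2^k\}$. For $k=0$, the first two terms are replaced by $(c+|X|-m)_+$.

For each size of $X$, it is best to take the smallest laxities. Only states with $c\le n$ occur. We can therefore compute $V(H,H,0)$ in polynomial time, and $Y$ fits on $m$ exactly when this value is at most 0. Trying $m=1,\dots,n$ gives $M$.

*Proof (of Proposition 3)* Let $\hat m=m_1+m_2+2M$. By Propositions 8 and 10, the system is feasible on $\hat m$ processors, and $\hat m\le(2+8+128)m^*$. ∎

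Im et al. (2017, Theorem 3) give an online algorithm $A$ for independent jobs with integer parameters. It schedules on $O(m\log\log m)$ processors any set of jobs that is feasible on $m$. They leave open whether a matching feasibility test exists.

**Corollary 1** *For systems with $D_i\le T_i$, there is a polynomial-time test that reports either that the system is infeasible on $m$ processors, or that $A$ schedules all its patterns with integer releases on $O(m\log\log m)$ processors.*

*Proof* If some $C_i>D_i$, or if $\hat m>138m$, then the system is infeasible on $m$ processors. Otherwise every pattern is feasible on $138m$ processors, and the guarantee of $A$ applies. ∎

## 6 Related Work

On one processor, feasibility is decided by single intervals (Baruah et al. 1990), and this leads to an approximation scheme (Albers and Slomka 2004). The exact problem is coNP-hard even in this case (Eisenbrand and Rothvoß 2010). Consequently, unless P = NP, we cannot take $\epsilon=0$ in Proposition 2, or a factor below 2 in Proposition 3.

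For several processors and $D_i\le T_i$, Bonifaci and Marchetti-Spaccamela (2012) gave an exact algorithm that uses exponential space. The closest work to ours is the polynomial-time test of Bonifaci, Marchetti-Spaccamela and Stiller (2012), with speed $2-1/m+\epsilon$. It builds on the analysis of Earliest Deadline First by Phillips et al. (2002). Anand et al. (2011) state the speed bound $e/(e-1)$ for a different online scheduler. We know of no earlier approximation scheme for multiprocessor feasibility, and of no earlier constant-factor approximation of $m^*$.

A test whose only evidence of infeasibility is the work forced into one interval cannot have a factor below $6/5$. To see this, take the system of Figure 1 and an interval of length $x$. Tasks 1 and 2 each force at most $\min(x,1)$ units of work when $x\le2$, and at most $x-1$ when $2\le x\le3$. Task 3 forces at most $(x-1)_+$. Each of the three forces at most $(x+1)/2$ for every $x$. The total never exceeds $2x$, although $s^*\ge6/5$.

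The test of Bonifaci, Marchetti-Spaccamela and Stiller has one advantage over Proposition 2: it certifies a particular online scheduler. Ours certifies that every pattern has a schedule, and the two notions differ (Fisher et al. 2010). Assigning each task permanently to one processor is again a different problem, studied by Chen, Bansal, Chakraborty and von der Brüggen (2018).

Several of our tools are borrowed. The term *border* comes from Tatti (2019), who also uses a chain in a dynamic program. Chains of dense sets go back at least to Fujishige (1980), and the exchange in Proposition 9 is a compression of the kind used in extremal set theory. The randomly shifted hierarchy of cells follows Arora (1998). The enlargement in Appendix C is the Hardy–Littlewood maximal function argument. Chen, Megow and Schewior (2018) used the union-of-intervals bound (5), together with reduced laxities of tight jobs, in online machine minimization.

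## 7 Conclusion

We showed that the speed a sporadic task system needs on $m$ processors can be approximated arbitrarily well in polynomial time. We also showed that the number of unit-speed processors it needs can be approximated within a constant factor. In both cases a long stretch of time could be described by a few positions on a chain.

The approximation scheme is of theoretical interest only, since its exponent is a high power of $1/\epsilon$, and we have not optimized the constant 138. It remains open whether the dependence on $\epsilon$ can be removed from the exponent, and whether $(1+\epsilon)m^*+O(1)$ processors can be achieved at unit speed. Approximating the speed needed by the best online scheduler of a given system is another natural next step.

## A Proof of Proposition 4

We stretch time slightly to make room for rounding. Let $\lambda=1+3/K$, and choose $z$ uniformly from $[0,R)$. Give a job of task $i$ released at $r$ the *stretched window* $[r',r'+\lambda D_i)$, where $r'=\lambda r+z$. The stretched windows have capacity $\lambda\operatorname{cap}(G)$.

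Discard a job in either of two cases:

* The interval $[r',r'+2\max(D_i,T_i)]$ is not inside one frame of its task. By (1), this has probability at most $2/K$.
* The task is sparse, and the stretched window is not inside one block. This has probability at most $\lambda D_i/(K^2a_i)\le3/K$.

Fix $z$ so that the surviving jobs have work at least $(1-5/K)w(G)$. We now build arrangements for them, with all spans inside the stretched windows of their task. Recall that $a_i\le D_i/K$.

*Tasks with $D_i\ge T_i$.* These tasks are dense. In each frame, take the connected components of the union of the surviving stretched windows. A component with $q$ jobs has length at least
$$\lambda\big((q-1)T_i+D_i\big)\ge(q-1)T_i+D_i+2a_i.$$
The ticks that it contains therefore form a span that can carry $q$ jobs. This span has length at least $qT_i$, so the separation rule holds.

*Dense tasks with $D_i<T_i$.* Give each job the $\nu_i$ ticks that begin at the first tick boundary at or after $r'$. This span ends before $r'+D_i+2a_i$, so it lies in the stretched window. Consecutive spans start at least $\lambda T_i-a_i\ge T_i+2a_i$ apart, so they are disjoint and properly separated. The frame extends at least to $r'+2T_i$, which is at least $T_i$ after the start of the span.

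*Sparse tasks.* Choose the spans as in the previous case. Each lies in the block containing its stretched window. Since $e_i\le T_i/K$, the gap between the slots of two consecutive jobs is at least $\lambda T_i-2e_i\ge T_i$. The slot of a job ends no later than $r'+e_i$, which is at least $T_i$ before the end of the frame.

The spans of one task are disjoint, so all the spans together have capacity at most $\lambda\operatorname{cap}(G)$. Each cell of length $R$, translated to $[0,R)$, now holds a layout. Work and capacity are additive over these cells. Hence one of the non-empty layouts has ratio at least
$$\frac{1-5/K}{\lambda}\cdot\frac{w(G)}{\operatorname{cap}(G)}\ge\Big(1-\frac8K\Big)\frac{w(G)}{\operatorname{cap}(G)}.\qquad∎$$

## B Proof of Proposition 8

Releasing all tasks periodically for a long time shows that $\sum_iU_i\le m^*$. Releasing one job of each task at time 0 shows that $\sum_{D_i\le x}C_i\le m^*x$. Thus $m_1\le2m^*$ and $\Lambda\le2m^*$, and the latter gives $m_2\le8m^*$.

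Consider group 1, and let $\delta_i=C_i/\min(D_i,T_i)$. Then $\delta_i\le\min(1,2U_i)$. In any pattern, the work of task $i$ is at most $\delta_i$ times the length of the union of its windows. Hence $w(G)\le\int\min(m_1,n_G)$, and Proposition 1 applies.

Assume that group 2 is infeasible on $m_2$ processors. Take an inclusion-minimal pattern $G$ with $w(G)>\operatorname{cap}(G)$. Work and capacity are additive over the components of the union of the windows, so by minimality this union is an interval. Let $x$ be its length. Task $i$ has no jobs in it if $D_i>x$, and at most $1+x/T_i$ otherwise. Thus $w(G)\le\Lambda x$.

Let $S$ be the set of times at which $n_G>m_2$. Removing a job with window $I$ lowers the capacity by $|I\setminus S|$. Minimality therefore gives $|I\setminus S|<C_i\le|I|/2$. By the covering fact, $x\le4|S|$. Consequently
$$\operatorname{cap}(G)\ge m_2|S|\ge\Lambda x\ge w(G),$$
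which is a contradiction. ∎

## C Proof of Proposition 10

We first show that a constant factor in the laxities of group 3 costs only a constant factor in processors.

**Lemma 1** *Every pattern of group 3, with its laxities divided by 4, fits on $16m^*$.*

*Proof* Fix $S$. Let $S'$ be the union of all open intervals in which $S$ has density above $1/4$. It contains the interior of $S$, and it has finitely many components, since each of these intervals meets $S$. Applying the covering fact to finite covers of compact subsets of $S'$ gives $|S'|\le8|S|$.

Let $I$ be the interior of a window with laxity $\ell$. We claim that
$$\big(|S\cap I|-\ell/4\big)_+\le2\big(|S'\cap I|-\ell\big)_+.$$
If $I\subseteq S'$, this follows from $\ell<|I|/2$.

Otherwise every component of $S'\cap I$ has an endpoint outside $S'$. The density of $S$ in such a component is at most $1/4$, because a higher density would survive a small extension past that endpoint. Hence $|S'\cap I|\ge4|S\cap I|$, and the claim follows again.

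Sum the claim over the pattern and apply (5) to $S'$. The result is at most $2m^*|S'|\le16m^*|S|$. ∎

*Proof (of Proposition 10)* Take any pattern of group 3. Cover each window $I=[r,r+D_i)$ by the two cells $I_1$ and $I_2$ of length $d_i$ that contain $r$ and $r+d_i$. Releases are at least $p_i$ apart, so the first cells form a dyadic family, and so do the second cells. By Proposition 9, both families fit on $M$. For every $S$,
$$\big(|S\cap I|-\ell_i\big)_+\le\big(|S\cap I_1|-\ell_i/2\big)_++\big(|S\cap I_2|-\ell_i/2\big)_+.$$
Hence the pattern fits on $2M$.

For the other bound, shrink all times and laxities in $Y$ by a factor of 2. This does not affect fitting. The members of task $i$ now have length $d_i/2<D_i$ and laxity $\ell_i/4$, and they start $p_i/2>T_i/4$ apart.

Extend each member on the right to length $D_i$, which can only increase the left side of (5). Then split the members of each task into four classes by their index modulo 4. This gives four patterns with laxities divided by 4. By Lemma 1, each of them fits on $16m^*$, so $Y$ fits on $64m^*$. ∎
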